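\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\es}{\mathfrak{s}}
\newcommand{\et}{\mathfrak{t}}
\newcommand{\om}{\omega}
\newcommand{\U}{\mathbf{1}}
\newcommand{\DG}{\mathrm{I}\hspace{-0.3ex}\Gamma}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Roots and the Index of Spatial Product Systems}
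\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Skeide proved that a spatial product system of Hilbert modules over a unital $C^*$-algebra has a largest completely spatial subsystem, that this subsystem consists of time ordered Fock modules over a unique bimodule (the index), and that the index is additive under his product of spatial product systems.

We give a short, self-contained proof. The index is realized as the module of \emph{roots}, the additive units orthogonal to the reference unit. Roots generate a Fock system for algebraic reasons, and one estimate shows that every continuous unit lies in that system. Uniqueness and additivity both follow from the fact that a root orthogonal to a set of generators is zero. The proof needs no classification of units or morphisms, no theory of completely positive definite kernels, no construction of units as limits, and no stochastic integrals.
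\end{abstract}

\section{Introduction}

\noindent\textbf{The index of spatial product systems.}\
Arveson \cite{Arv89} showed that the units of a product system of Hilbert spaces, if there are any, generate a system of symmetric Fock spaces. This leads to a numerical index that is additive under tensor products. Skeide \cite{Ske06} extended the theory to product systems of Hilbert modules that possess a central unital unit. Here the Fock spaces become time ordered Fock modules, the index becomes a bimodule, and a new product takes the place of the tensor product. His main result is Theorem \ref{main} below. It collects Corollary 3.4 and Theorems 6.3 and 6.7 of \cite{Ske06}, together with the construction of the product. The purpose of these notes is a simpler proof, under the same hypotheses.

\head{Earlier proofs.}
The proof in \cite{Ske06} works with units throughout. From Barreto, Bhat, Liebscher and Skeide \cite{BBLS04} it takes the Christensen--Evans form of the generator of the semigroup of kernels associated with the units, the Kolmogorov decomposition, and the classification of morphisms of time ordered systems. From Liebscher and Skeide \cite{LiSk01} it takes the classification of the continuous units of such systems. It also develops means and Trotter products of units. These operations were later freed from Fock modules in \cite{LiSk08}, and Ke\v{c}ki\'c and Vujo\v{s}evi\'c \cite{KeVu} used them to build the index directly from the set of units.

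For Hilbert spaces there is a second approach, through additive units. Margetts and Srinivasan \cite[Theorem 5.11]{MaSr13} construct mutually inverse maps Exp and Log between centred additive units and exponential units, by means of It\^o integrals and Picard iteration. In \cite[Section 3]{MaSr16} they deduce Arveson's theorem. Related passages between additive and multiplicative objects occur in Tsirelson and Vershik \cite{TsVe98}. Bhat, Lindsay and Mukherjee \cite{BLM18} introduced the name \emph{root}, identified the space of roots with the index space, and computed the roots of amalgamated products. Vujo\v{s}evi\'c defined continuous roots for Hilbert modules \cite{Vuj16} and identified them with the index for time ordered systems over matrix algebras \cite{Vuj22}.

\head{The present proof.}
We follow the second approach, shorten it, and make it work over every unital $C^*$-algebra. Hilbert modules offer neither weak compactness nor orthogonal complements in general, and a unit cannot be made exponential by a scalar factor. We need none of this. We also need no exponential map in the given system and no bijection between units and roots. It is enough to approximate a given continuous unit at time $t$, up to $O(t)$, by the reference unit plus a root. The root comes from the estimate \eqref{key}, which is proved by computing three inner products.

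Several ingredients are borrowed. The way in which roots generate a Fock system is that of \cite{BLM18,MaSr16}, and Lemma \ref{zero} is a module version of an injectivity argument in \cite{BLM18}. The sums in Lemma \ref{log} are of the kind that define Log in \cite{MaSr13}. The cancellation in Lemma \ref{euler} is the device used for Trotter products in \cite{Ske06,LiSk08}. The argument for Theorem \ref{main}(1) is essentially that of \cite{BBLS04,KeVu}, and the construction of the product is Skeide's. Everything that is used is proved below. Our contribution is the estimate \eqref{key} for modules and the resulting short route to the whole theorem. We do not revisit the applications to noises and free flows in \cite{Ske06}.

\head{Contents.}
Section \ref{psSEC} contains the definitions and the theorem, whose first part is immediate. Section \ref{rootSEC} introduces roots, and Section \ref{toSEC} shows that they generate a time ordered system. Section \ref{unitSEC} shows that this system contains all continuous units, which proves the second part. Section \ref{prodSEC} proves the third. Section \ref{refSEC} is a complement on changing the reference unit.

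\head{Conventions.}
Throughout, $\cB$ is a unital $C^*$-algebra, and \hl{module} means Hilbert $\cB$--$\cB$--module with unital left action; see \cite{Lan95} for the basics. Submodules are closed and two-sided. Isometries, unitaries and projections are $\cB$--$\cB$--linear, and isometries preserve inner products. By $\odot$ we denote the completed interior tensor product. The map $\AB{x,\bullet y}\colon b\mapsto\AB{x,by}$ on $\cB$ has norm at most $\norm{x}\norm{y}$, and
\begin{equation}\label{comp}
\AB{x\odot x',\bullet\,y\odot y'}=\AB{x',\bullet y'}\circ\AB{x,\bullet y}.
\end{equation}
We use two elementary facts about unital Banach algebras. A semigroup that is norm continuous at $0$ has the form $e^{tL}$. If $A_h=\U+hL+o(h)$ as $h\to0$, then $(A_{t/n})^n\to e^{tL}$.

\section{Product systems, units and the main theorem}\label{psSEC}

In this section we recall the notions that occur in the theorem, state it, and prove its first part.

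A \hl{product system} is a family $E^\odot=(E_t)_{t\ge0}$ of modules with $E_0=\cB$ and with associative unitary identifications $E_s\odot E_t=E_{s+t}$, which are the module actions when $s=0$ or $t=0$. No measurability or continuity is assumed. A \hl{subsystem} is a family of submodules with $E'_0=\cB$ and $E'_s\odot E'_t=E'_{s+t}$. A \hl{morphism} is a family of adjointable two-sided maps with $w_0=\id$ and $w_s\odot w_t=w_{s+t}$. It is an \hl{isomorphism} if all $w_t$ are unitary.

For $t>0$ let $\bJ_t$ be the set of tuples $\et=(t_n,\ldots,t_1)$ of positive numbers with sum $t$, and put $\norm{\et}=\max_kt_k$. We regard $\et$ as a partition of $[0,t)$ into intervals, so that $\bJ_t$ is directed by refinement. The concatenations $\es\smallsmile\et$ with $\es\in\bJ_s$ and $\et\in\bJ_t$ are cofinal in $\bJ_{s+t}$.

We use one standard construction \cite{BhSk00,BhMu10,ShSo09}. A \hl{subproduct system} is defined like a product system, but with coassociative isometries $D_{s+t}\to D_s\odot D_t$ in place of unitaries. These isometries turn the modules $D_\et=D_{t_n}\odot\ldots\odot D_{t_1}$ into an inductive system over $\bJ_t$. Since $D_\es\odot D_\et=D_{\es\smallsmile\et}$ and concatenations are cofinal, the completed inductive limits form a product system, the one \hl{generated} by $(D_t)$. By construction, \emph{isomorphic subproduct systems generate isomorphic product systems}. If the $D_t$ are submodules of the members of a product system and $D_{s+t}\subset D_s\odot D_t$, then the limit is just the closure of the directed union $\bigcup_\et D_\et\subset E_t$. We then obtain the smallest subsystem containing all $D_t$.

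A \hl{unit} is a family $\xi^\odot=(\xi_t)$ with $\xi_t\in E_t$, $\xi_0=\U$ and $\xi_s\odot\xi_t=\xi_{s+t}$. For a nonempty set $S$ of units, the closed spans of $\bigcup_{\xi^\odot\in S}\cB\xi_t\cB$ form a subproduct system. It generates the subsystem \hl{generated by $S$}. By \eqref{comp}, the maps $\AB{\xi_t,\bullet\xi'_t}$ form a semigroup for any two units. The set $S$ is \hl{continuous} if this semigroup is norm continuous for all $\xi^\odot,\xi'^\odot\in S$.

\begin{defi}[\cite{Ske06}]
A \hl{spatial} product system is a product system with a distinguished unit $\om^\odot$ that is unital, $\AB{\om_t,\om_t}=\U$, and central, $b\om_t=\om_tb$ for all $b\in\cB$. Its subsystems are required to contain $\om^\odot$, and isomorphisms of spatial systems are required to preserve $\om^\odot$. It is \hl{completely spatial} if it is generated by a continuous set of units containing $\om^\odot$.
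\end{defi}

In a spatial system $\AB{\om_t,bx}=b\AB{\om_t,x}$. Therefore $\wh E_t=\{x\in E_t\colon\AB{\om_t,x}=0\}$ is a submodule, and $E_t=\om_t\cB\oplus\wh E_t$.

The basic example is the \hl{time ordered system} $\DG^\odot(F)$ over a module $F$ \cite{BhSk00}. With $\Delta_n(t)=\{(r_n,\ldots,r_1)\colon t>r_n>\ldots>r_1\ge0\}$, put
\[
\DG_t(F)=\om_t\cB\oplus\bigoplus_{n\ge1}F^{\odot n}\otimes L^2(\Delta_n(t)),
\]
where $\om_t\cB\cong\cB$ is the summand $n=0$, and sums and exterior tensor products are completed. The identification $\DG_s(F)\odot\DG_t(F)=\DG_{s+t}(F)$ sends $(X\otimes f)\odot(Y\otimes g)$ to $(X\odot Y)\otimes h$, where $h(r,r')=f(r-t)g(r')$. It is unitary because
\begin{equation}\label{split}
\Delta_k(s+t)=\bigsqcup_{m+n=k}(\Delta_m(s)+t)\times\Delta_n(t).
\end{equation}
The reference unit is the vacuum $\om^\odot$.

Finally, a \hl{product} of two spatial systems ${E^1}^\odot$ and ${E^2}^\odot$ is a spatial system that contains both as subsystems, is generated by them, and satisfies $\wh E^1_t\perp\wh E^2_t$. The last condition means that
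\begin{equation}\label{ip}
\AB{x^1,x^2}=\AB{x^1,\om_t}\AB{\om_t,x^2}\qquad(x^1\in E^1_t,\ x^2\in E^2_t).
\end{equation}

\begin{thm}[Skeide]\label{main}
Let $(E^\odot,\om^\odot)$ be a spatial product system.
\begin{enumerate}
\item[(1)] There is a largest continuous set $\cU_\om$ of units containing $\om^\odot$. Hence the subsystem ${E^\cU}^\odot$ that it generates is the largest completely spatial subsystem.
\item[(2)] There is a module $F$, unique up to unitary equivalence, such that the spatial system ${E^\cU}^\odot$ is isomorphic to $\DG^\odot(F)$. In particular, every completely spatial system is time ordered. The module $F$ is called the \hl{index} of $(E^\odot,\om^\odot)$.
\item[(3)] Any two spatial systems have a product $(E^1\circledcirc E^2)^\odot$, unique up to isomorphism. If their indices are $F^1$ and $F^2$, then the index of the product is $F^1\oplus F^2$. Moreover, the product of $\DG^\odot(F^1)$ and $\DG^\odot(F^2)$ is isomorphic to $\DG^\odot(F^1\oplus F^2)$.
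\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Put
\[
\cU_\om=\{\xi^\odot\colon\norm{\xi_t-\om_t}\to0\text{ as }t\to0\}.
\]
For $\xi^\odot,\xi'^\odot\in\cU_\om$ the norm distance from $\AB{\xi_t,\bullet\xi'_t}$ to $\AB{\om_t,\bullet\om_t}=\id$ tends to $0$, so $\cU_\om$ is continuous. Conversely, if $\{\om^\odot,\xi^\odot\}$ is continuous, then $\AB{\xi_t-\om_t,\xi_t-\om_t}\to\U-\U-\U+\U=0$.
\end{proof}

\section{Roots}\label{rootSEC}

In this section we introduce the module that will turn out to be the index. We fix a spatial system $(E^\odot,\om^\odot)$.

Given $\et\in\bJ_t$ and $z\in\wh E_{t_k}$, we place $z$ in the $k$-th interval and the reference unit elsewhere:
\[
z^{[k]}=\om_{r_k}\odot z\odot\om_{s_k}\in\wh E_t,\qquad r_k=t_n+\ldots+t_{k+1},\quad s_k=t_{k-1}+\ldots+t_1.
\]
By \eqref{comp},
\begin{equation}\label{orth}
\AB{z^{[j]},z'^{[k]}}=0\quad(j\ne k),\qquad\AB{z^{[k]},z'^{[k]}}=\AB{z,z'}.
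\end{equation}
For a family $x=(x_t)$ with $x_t\in\wh E_t$ we write $x_\et=\sum_kx_{t_k}^{[k]}$.

\begin{defi}
A \hl{root} is a family $a=(a_t)_{t\ge0}$ with $a_t\in\wh E_t$ and
\[
a_{s+t}=a_s\odot\om_t+\om_s\odot a_t.
\]
Equivalently, $a_\et=a_t$ for all $\et\in\bJ_t$. We denote the set of roots by $R=R(E^\odot)$.
\end{defi}

\begin{prop}\label{rootmod}
\begin{enumerate}
\item[(1)] With pointwise operations and $\AB{a,a'}=\AB{a_1,a'_1}$, the set $R$ is a module, and
\begin{equation}\label{lin}
\AB{a_t,a'_t}=t\AB{a,a'}.
\end{equation}
\item[(2)] The modules $D_t=\{\om_tb+a_t\colon b\in\cB,\ a\in R\}$ form a subproduct system. The spatial subsystem ${E^R}^\odot$ that they generate depends, up to isomorphism, only on the module $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\om^\odot$ is central, $R$ is a bimodule. By \eqref{orth}, the positive function $t\mapsto\AB{a_t,a_t}$ is additive, hence increasing. It equals $t\AB{a_1,a_1}$ for rational $t$ and therefore for all $t$. Polarization gives \eqref{lin}. Consequently the inner product is definite, and a Cauchy sequence in $R$ converges at every $t$. Its limit is again a root.

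(2) We have
\begin{align*}
\AB{\om_tb+a_t,\om_tb'+a'_t}&=b^*b'+t\AB{a,a'},\\
\om_{s+t}b+a_{s+t}&=\om_s\odot(\om_tb+a_t)+a_s\odot\om_t.
\end{align*}
So $D_t$ is closed and $D_{s+t}\subset D_s\odot D_t$. The same formulae show that a unitary $v$ from $R$ onto the module of roots of another spatial system induces an isomorphism $\om_tb+a_t\mapsto\om'_tb+(va)_t$ of the subproduct systems. This extends to the product systems that they generate.
\end{proof}

The next lemma is our only tool for computing modules of roots.

\begin{lem}\label{zero}
Let $E^\odot$ be generated by a subproduct system of submodules $X_t\subset E_t$. If a root $a$ satisfies $a_t\perp X_t$ for all $t>0$, then $a=0$.
\end{lem}

\begin{proof}
Let $z=z^n\odot\ldots\odot z^1$ with $z^k\in X_{t_k}$ and $\et\in\bJ_t$. Then $\AB{a_t,z}=\sum_k\AB{a_{t_k}^{[k]},z}$. Computed by \eqref{comp}, the $k$-th summand contains the factor $\AB{a_{t_k},\bullet z^k}=0$. The vectors $z$ are total in $E_t$, so $a_t=0$.
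\end{proof}

\section{Time ordered Fock module}\label{toSEC}

In this section we find the roots of $\DG^\odot(F)$. Proposition \ref{rootmod} then identifies ${E^R}^\odot$ for every spatial system.

For $\zeta\in F$, the one-particle vectors $\wt\zeta_t=\zeta\otimes1_{[0,t)}$ form a root $\wt\zeta$, and $\AB{\wt\eta,\wt\zeta}=\AB{\eta,\zeta}$. By \eqref{split}, the exponential vectors
\[
\psi_t(\zeta)=\om_t+\sum_{n\ge1}\zeta^{\odot n}\otimes1_{\Delta_n(t)}
\]
form a unit. As $\Delta_n(t)$ has volume $t^n/n!$, the series converges and
\begin{equation}\label{exp}
\norm{\psi_t(\zeta)-\om_t-\wt\zeta_t}^2\le e^{t\norm{\zeta}^2}-1-t\norm{\zeta}^2.
\end{equation}

\begin{prop}\label{fock}
The map $\zeta\mapsto\wt\zeta$ is a unitary from $F$ onto $R(\DG^\odot(F))$. The system $\DG^\odot(F)$ is generated by $\om^\odot$ and its roots, and it is completely spatial.
\end{prop}

\begin{proof}
Consider the subproduct system $X_t=\{\om_tb+\wt\zeta_t\colon b\in\cB,\ \zeta\in F\}$. If $I_n>\ldots>I_1$ are disjoint half-open intervals in $[0,t)$, then
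\[
(\zeta_n\odot\ldots\odot\zeta_1)\otimes1_{I_n\times\ldots\times I_1}
\]
is a tensor product of vectors $\wt\zeta_k$, one for each $I_k$, and of vacuum vectors, one for each gap. The indicator functions of these boxes are total in $L^2(\Delta_n(t))$: approximate a continuous function with compact support in the interior of $\Delta_n(t)$ by step functions on a fine grid. Hence $(X_t)$ generates $\DG^\odot(F)$.

Let $a$ be a root. The map $\eta\mapsto\wt\eta_1$ from $F$ to $\DG_1(F)$ has an adjoint, namely integration of the one-particle component. Let $\zeta$ be the image of $a_1$ under this adjoint. Then $\AB{\wt\eta,a-\wt\zeta}=0$ for all $\eta\in F$. By \eqref{lin}, $a_t-\wt\zeta_t\perp X_t$ for all $t$, so $a=\wt\zeta$ by Lemma \ref{zero}.

By \eqref{exp}, the exponential units belong to $\cU_\om$, and
\[
\wt\zeta_t=\lim_{\lambda\to0}\frac{\psi_t(\lambda\zeta)-\om_t}{\lambda}.
\]
So the subsystem that they generate contains every $X_t$ and is all of $\DG^\odot(F)$.
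\end{proof}

\begin{cor}\label{ER}
For every spatial system there is an isomorphism $\DG^\odot(R)\to{E^R}^\odot$ sending $\wt a_t$ to $a_t$. In particular, $E^R_t\subset E^\cU_t$.
\end{cor}

\begin{proof}
Apply Proposition \ref{rootmod}(2) to the unitary $\wt a\mapsto a$. Being completely spatial, ${E^R}^\odot$ is contained in ${E^\cU}^\odot$.
\end{proof}

\section{The root of a continuous unit}\label{unitSEC}

In this section we prove the reverse inclusion $E^\cU_t\subset E^R_t$.

Fix $\xi^\odot\in\cU_\om$ and decompose
\[
\xi_t=\om_tc_t+x_t,\qquad c_t=\AB{\om_t,\xi_t},\quad x_t\in\wh E_t.
\]
Both $c_t$ and $\AB{\xi_t,\bullet\xi_t}$ are norm continuous semigroups, say $c_t=e^{t\beta}$ and $\AB{\xi_t,\bullet\xi_t}=e^{tL}$. With the self-adjoint element $\gamma=L(\U)-\beta-\beta^*$ we get, for $t\le1$,
\begin{equation}\label{small}
c_t=\U+O(t),\qquad\AB{x_t,x_t}=\AB{\xi_t,\xi_t}-c_t^*c_t=t\gamma+O(t^2).
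\end{equation}
In particular, $\norm{x_t}=O(\sqrt t)$. All constants in this section depend only on $\xi^\odot$.

\begin{lem}\label{log}
There is a root $a$ with $\norm{x_t-a_t}=O(t)$ for $t\le1$.
\end{lem}

\begin{proof}
Let $t\le1$ and $\et\in\bJ_t$. By \eqref{orth} and \eqref{small},
\[
\AB{x_\et,x_\et}=\sum_k\AB{x_{t_k},x_{t_k}}=t\gamma+O(t^2).
\]
Since $x_\et\in\wh E_t$ and $\xi_t=\xi_{r_k}\odot\xi_{t_k}\odot\xi_{s_k}$, we also have
\[
\AB{x_\et,x_t}=\AB{x_\et,\xi_t}
=\sum_k\AB{x_{t_k},c_{r_k}x_{t_k}}c_{s_k}
=\sum_k\bigl(\AB{x_{t_k},x_{t_k}}+O(t\,t_k)\bigr)
=t\gamma+O(t^2).
\]
Thus the terms $t\gamma$ cancel in $\AB{x_t-x_\et,x_t-x_\et}$, and there is a constant $C$ such that
\begin{equation}\label{key}
\norm{x_t-x_\et}\le Ct\qquad(t\le1,\ \et\in\bJ_t).
\end{equation}

Now let $t>0$ be arbitrary and $\norm{\et}\le1$. A refinement of $\et$ has the form $\es=\es_n\smallsmile\ldots\smallsmile\es_1$ with $\es_k\in\bJ_{t_k}$, and $x_\es-x_\et=\sum_k(x_{\es_k}-x_{t_k})^{[k]}$. By \eqref{orth} and \eqref{key},
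\[
\norm{x_\es-x_\et}^2\le C^2\sum_kt_k^2\le C^2t\norm{\et}.
\]
So the limit $a_t=\lim_{\et\in\bJ_t}x_\et\in\wh E_t$ exists in norm. Put $a_0=0$. For $\es\in\bJ_s$ and $\et\in\bJ_t$ we have $x_{\es\smallsmile\et}=x_\es\odot\om_t+\om_s\odot x_\et$, and passing to the limit shows that $a$ is a root. By \eqref{key}, $\norm{x_t-a_t}\le Ct$ for $t\le1$.
\end{proof}

\begin{lem}\label{euler}
Put $y_h=\om_hc_h+a_h\in E^R_h$. Then $\xi_t=\lim_{n\to\infty}(y_{t/n})^{\odot n}$ in norm.
\end{lem}

\begin{proof}
Let each of $u,v$ stand for $\xi$ or $y$, and let $\wh u,\wh v$ stand correspondingly for $x$ or $a$. Then
\[
\AB{u_h,\bullet v_h}=c_h^*\bullet c_h+\AB{\wh u_h,\bullet\wh v_h}.
\]
The vectors $x_h$ and $a_h$ are $O(\sqrt h)$, and their difference is $O(h)$. Hence, in all four cases,
\[
\AB{u_h,\bullet v_h}=\AB{\xi_h,\bullet\xi_h}+O(h^{3/2})=\id+hL+o(h).
\]
For $h=t/n$, \eqref{comp} gives $\AB{u_h^{\odot n},v_h^{\odot n}}=\AB{u_h,\bullet v_h}^n(\U)\to e^{tL}(\U)$. As $\xi_h^{\odot n}=\xi_t$, the four terms of $\AB{\xi_t-y_h^{\odot n},\xi_t-y_h^{\odot n}}$ cancel in the limit.
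\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{euler}, every unit in $\cU_\om$ lies in ${E^R}^\odot$. With Corollary \ref{ER} we obtain
\[
{E^\cU}^\odot={E^R}^\odot\cong\DG^\odot(R).
\]
All roots of $E^\odot$ lie in ${E^\cU}^\odot$, and an isomorphism of spatial systems maps roots unitarily onto roots. So if ${E^\cU}^\odot\cong\DG^\odot(F)$, then $R\cong R(\DG^\odot(F))\cong F$ by Proposition \ref{fock}.
\end{proof}

Thus \emph{the index is the module of roots}.

\section{The product of spatial product systems}\label{prodSEC}

In this section we recall Skeide's construction of the product and compute its roots.

\begin{prop}\label{prod}
Any two spatial systems ${E^1}^\odot$ and ${E^2}^\odot$ have a product, unique up to isomorphism. It admits morphisms ${p^\ell}^\odot$ $(\ell=1,2)$ such that $p^\ell_t$ is the projection onto $E^\ell_t$.
\end{prop}

\begin{proof}
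Put $X_t=\om_t\cB\oplus\wh E^1_t\oplus\wh E^2_t$. Identifying both reference vectors with $\om_t$, we regard $E^1_t$ and $E^2_t$ as submodules of $X_t$. They span $X_t$ and satisfy \eqref{ip}. For $x^\ell\in E^\ell_s$ and $y^\ell\in E^\ell_t$ we find, in $X_s\odot X_t$,
\begin{align*}
\AB{x^1\odot y^1,x^2\odot y^2}
&=\AB{y^1,\om_t}\AB{x^1,\om_s}\AB{\om_s,x^2}\AB{\om_t,y^2}\\
&=\AB{x^1\odot y^1,\om_s\odot\om_t}\AB{\om_s\odot\om_t,x^2\odot y^2}.
\end{align*}
Hence the two inclusions $E^\ell_{s+t}=E^\ell_s\odot E^\ell_t\subset X_s\odot X_t$ combine to an isometry $X_{s+t}\to X_s\odot X_t$. These isometries are coassociative, because they are so on each factor. The product system generated by $(X_t)$ is a product of the two systems. Any other product is generated by a copy of the same subproduct system, which gives uniqueness.

Let $p^\ell_t$ be the projection of $X_t$ onto $E^\ell_t$. It is the identity on $E^\ell_t$, and on the other factor it is $x\mapsto\om_t\AB{\om_t,x}$. Both descriptions are multiplicative, so $p^\ell_s\odot p^\ell_t$ extends $p^\ell_{s+t}$. The projections $p^\ell_{t_n}\odot\ldots\odot p^\ell_{t_1}$ of $X_\et$ onto $E^\ell_t$ are therefore compatible with refinement. They define the required morphism on the inductive limit.
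\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The modules $R({E^1}^\odot)$ and $R({E^2}^\odot)$ are orthogonal submodules of the module of roots of the product. Let $a$ be any root of the product. Since ${p^\ell}^\odot$ is a projection morphism fixing $\om^\odot$, the vectors $a^\ell_t=p^\ell_ta_t$ form a root of ${E^\ell}^\odot$. The root $a-a^1-a^2$ is orthogonal to $E^1_t$ at every time $t$, because $a_t-a^1_t$ and $a^2_t\in\wh E^2_t$ both are. Likewise it is orthogonal to $E^2_t$. By Lemma \ref{zero} it vanishes. Hence
\[
R\bigl((E^1\circledcirc E^2)^\odot\bigr)=R({E^1}^\odot)\oplus R({E^2}^\odot),
\]
which is the additivity of the index.

If ${E^\ell}^\odot=\DG^\odot(F^\ell)$, then each factor is generated by $\om^\odot$ and its roots, and so is the product. By Proposition \ref{fock} and Corollary \ref{ER}, the product is isomorphic to $\DG^\odot(F^1\oplus F^2)$.
\end{proof}

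\section{Changing the reference unit}\label{refSEC}

The proof of Theorem \ref{main} is complete. As in \cite{Ske06}, its uniqueness statement refers to isomorphisms that preserve the reference unit. We close by recovering the known fact (see \cite[Proposition 6.6]{Ske06} and \cite{KeVu}) that one may also allow isomorphisms which send the vacuum to another element of $\cU_\om$.

\begin{prop}
If ${\om'}^\odot\in\cU_\om$ is central and unital, then $(E^\odot,\om^\odot)$ and $(E^\odot,{\om'}^\odot)$ have the same index.
\end{prop}

\begin{proof}
Clearly $\cU_{\om'}=\cU_\om$. Write $u\approx v$ if $\norm{u_t-v_t}=O(t)$ as $t\to0$. By Lemma \ref{log} and \eqref{small}, every $\xi^\odot\in\cU_\om$ satisfies $\xi-\om\approx a^\xi$ for a root $a^\xi$ of $\om^\odot$. By \eqref{exp} and Corollary \ref{ER}, every root occurs in this way.

Given a root $a$ of $\om^\odot$, choose $\xi^\odot\in\cU_\om$ with $\xi-\om\approx a+a^{\om'}$. Then $a\approx\xi-\om'$. By Lemma \ref{log} applied to ${\om'}^\odot$, there is a root $a'$ of ${\om'}^\odot$ with $\xi-\om'\approx a'$, so $a\approx a'$. By \eqref{lin}, this relation determines $a'$ and implies $\AB{a',a'}=\AB{a,a}$. The map $a\mapsto a'$ is therefore an isometry, and by symmetry it is onto.
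\end{proof}

\end{document}
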